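# Short proofs for the real Chevalley involution and Prasad's duality involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real reductive group has an involution, defined over ℝ, that inverts a fundamental torus. For a quasi-split group, Prasad's duality involution is such an involution. We obtain the first statement by mapping a pinning to its complex conjugate, and the second from one explicit Cayley transform. We also give short proofs of Prasad's criterion for independence of the pinning and of his reduction of the contragredient conjecture to the tempered case.

## 1. Results and earlier work

Let $G$ be a connected reductive group over a field $F$, with centre $Z$ and adjoint quotient $j:G\to G_{\rm ad}$. We regard elements of $G_{\rm ad}$ as automorphisms of $G$. An involution is allowed to be the identity.

A *pinning* $\mathcal P=(B,T,\{X_\alpha\}_{\alpha\in\Delta})$ over a separable closure $F_s$ consists of a Borel subgroup, a maximal torus in it, and a nonzero vector in each simple root space. It is an *$F$-pinning* if it is Galois stable. Any pair $(B,T)$ defined over $F$ extends to an $F$-pinning.

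Write $w_0$ for the longest Weyl element and put $\alpha^*=-w_0\alpha$. Prasad's *duality involution* $\iota_{\mathcal P}$ is characterized by

$$\iota_{\mathcal P}(t)=w_0(t)^{-1}\quad(t\in T),\qquad \iota_{\mathcal P}(X_\alpha)=-X_{\alpha^*}\quad(\alpha\in\Delta).\tag{1}$$

A maximal torus defined over ℝ is *fundamental* if its split rank is minimal.

Prasad [Pr] states his results as propositions. The main results on $\iota_{\mathcal P}$ are the following two.

**Theorem 1** ([Pr, Proposition 4]). *Let $F=\mathbb R$.*

*(a) For every fundamental torus $H$ of $G$, there is an involution $C$ of $G$, defined over ℝ, with $C(h)=h^{-1}$ for all $h\in H$.*

*(b) If $G$ is quasi-split and $\mathcal P$ is any ℝ-pinning, then $\iota_{\mathcal P}$ is such an involution for some fundamental torus $H$.*

**Theorem 2** ([Pr, Definition 1 and Proposition 1]). *Let $G$ be quasi-split over any field $F$. For each $F$-pinning $\mathcal P$, formula (1) defines an involution of $G$ over $F$. Its class in $\operatorname{Aut}(G)(F)/jG(F)$ is independent of $\mathcal P$ if and only if*

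$$2\ker\big(H^1(F,Z)\to H^1(F,T)\big)=0.$$

*In particular, it is independent of $\mathcal P$ if $2H^1(F,Z)=0$.*

Here $H^1$ is flat cohomology, which is Galois cohomology when $Z$ is smooth.

The remaining principal result of [Pr], Proposition 3, reduces a conjecture on contragredients to the tempered case. It is Theorem 3 in §5.

### Earlier proofs

Theorem 1(a) is due to Vogan for simply connected semisimple groups [BW, I.7], and to Adams in general [Ad, Theorem 1.2]. Adams describes his proof as similar to the one in [BW]. He passes from the real form to a Cartan involution and conjugates that involution into a normal form relative to a pinning. He then checks commutation relations with the compact form [Ad, Lemmas 3.1 and 3.2]. Han and Sun [HS] later showed that $C(g)$ is $G(\mathbb R)$-conjugate to $g^{-1}$ for every $g\in G(\mathbb R)$, quoting Adams for the existence of $C$.

Prasad proves (b) first, using a principal $\mathrm{SL}_2$ and the centralizer of its circle subgroup. He deduces (a) by inner twisting, using Borovoi's surjectivity theorem in Galois cohomology.

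### What is new

The statements are known. The contribution is the following proofs, which to my knowledge have not appeared before.

- **Theorem 1(a).** We define $C$ as the automorphism that inverts $H$ and sends a pinning to its complex conjugate. It is then real by uniqueness. The proof uses no Cartan involution, compact form, normal form, quasi-split inner form or cohomology.
- **Theorem 1(b).** We keep Prasad's idea of using the principal $\mathfrak{sl}_2$. A single identity, (2) below, then shows that an explicit torus is real, fundamental and inverted by $\iota_{\mathcal P}$.
- **Theorem 2.** The dependence on the pinning follows from the observation that $x\mapsto x\,\iota_{\mathcal P}(x)$ factors through $G_{\rm ad}$. Cohomology serves only to restate the answer.
- **Theorem 3.** An equality of two pinned isomorphisms replaces the case-by-case lifting lemma and the cohomological correction in [Pr, §6].

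## 2. The tool

We use the isomorphism theorem for pinned reductive groups ([SGA3, XXIII, 4.1], [Co, Theorem 6.1.17]).

> **(I)** Let $\mathcal P,\mathcal P'$ be pinnings of connected reductive groups $G,G'$ over a separably closed field. An isomorphism $T\to T'$ that matches their simple roots and simple coroots extends uniquely to an isomorphism $G\to G'$ taking $\mathcal P$ to $\mathcal P'$.

In particular, an automorphism is determined by its restriction to $T$ and its values on the $X_\alpha$.

Put $-\mathcal P=(B,T,\{-X_\alpha\})$. By (I), the map $t\mapsto w_0(t)^{-1}$ extends to an automorphism $c_G$ preserving $\mathcal P$, and to an automorphism $\iota_{\mathcal P}$ taking $\mathcal P$ to $-\mathcal P$. The latter satisfies (1). Let $\iota_-\in T_{\rm ad}$ be the element on which every simple root equals $-1$. Uniqueness gives

$$\iota_{\mathcal P}^2=1,\qquad \iota_{\mathcal P}=\iota_-c_G=c_G\,\iota_-.$$

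The second formula is Prasad's definition. If $\mathcal P$ is an $F$-pinning, every Galois conjugate of $\iota_{\mathcal P}$ also satisfies (1), so $\iota_{\mathcal P}$ is defined over $F$.

## 3. Proof of Theorem 1

We identify groups with their complex points and write $\sigma$ for complex conjugation. For a real maximal torus, $\sigma$ acts on the roots, and $\sigma\mathfrak g_\alpha=\mathfrak g_{\sigma\alpha}$.

We use a textbook description of fundamental tori (compare [Kn, Proposition 6.70]) and include its proof.

**Lemma.** *A real maximal torus $H$ is fundamental if and only if its root system has a base $\Delta$ with $\sigma\Delta=-\Delta$.*

*Proof.* Let $S$ be the maximal anisotropic subtorus of $H$. Every real torus lies in a real maximal torus. So $H$ is fundamental exactly when $S$ has the largest dimension among anisotropic tori of $G$.

Suppose $H$ is fundamental. If a root $\alpha$ were trivial on $S$, it would be a character of the split torus $H/S$, hence fixed by $\sigma$. Real generators of $\mathfrak g_{\pm\alpha}$ would then give a real homomorphism $\mathrm{SL}_2\to G$ with finite kernel. Its image centralizes $S$, and therefore meets $S$ in a finite group. So $S$ and the image of $\mathrm{SO}_2$ would generate a larger anisotropic torus, a contradiction. Hence some cocharacter $\lambda$ of $S$ pairs nontrivially with every root. Since $\sigma\lambda=-\lambda$, the base defined by $\lambda$ satisfies $\sigma\Delta=-\Delta$.

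Conversely, suppose $\sigma\Delta=-\Delta$. The sum of the positive coroots is then a regular cocharacter of $S$, so $Z_G(S)=H$. Thus $S(\mathbb R)$ is a maximal compact torus of $G(\mathbb R)$. All maximal compact tori are conjugate, by the conjugacy of maximal compact subgroups and of their maximal tori. So $\dim S$ is maximal. ∎

Part (a) uses only the first, elementary, implication.

### Proof of (a)

Choose a base with $\sigma\Delta=-\Delta$, and any pinning $\mathcal P=(B,H,\{X_\alpha\}_{\alpha\in\Delta})$ over ℂ with this base. Then $\sigma\mathcal P$ is a pinning with torus $H$ and base $-\Delta$. By (I), there is a unique automorphism $C$ of $G$ such that

$$C(h)=h^{-1}\quad(h\in H),\qquad C(\mathcal P)=\sigma\mathcal P.$$

The algebraic automorphism $\sigma C\sigma$ inverts $H$ and takes $\sigma\mathcal P$ to $\mathcal P$. By uniqueness,

$$\sigma C\sigma=C^{-1}.$$

It remains to show that $C^2=1$. As $C^2$ is trivial on $H$, for $\alpha\in\Delta$ we have $C^2X_\alpha=aX_\alpha$ with $a\in\mathbb C^\times$. The bracket $[X_\alpha,CX_\alpha]$ of opposite root vectors is a nonzero element of $\operatorname{Lie}H$, on which $C$ acts by $-1$. Hence

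$$-[X_\alpha,CX_\alpha]=C[X_\alpha,CX_\alpha]=[CX_\alpha,aX_\alpha]=-a[X_\alpha,CX_\alpha].$$

So $a=1$, and $C^2=1$ by (I). Therefore $\sigma C\sigma=C$, which means that $C$ is defined over ℝ. ∎

### Proof of (b)

Let $\mathcal P=(B,T,\{X_\alpha\})$ be an ℝ-pinning and put $\iota=\iota_{\mathcal P}$. For $\alpha\in\Delta$, choose $X_{-\alpha}\in\mathfrak g_{-\alpha}$ so that $[X_\alpha,X_{-\alpha}]$ is the coroot $H_\alpha$. Write the sum of the positive coroots as $h=\sum_{\alpha\in\Delta}m_\alpha H_\alpha$, and put

$$e=\sum_{\alpha\in\Delta}X_\alpha,\qquad f=\sum_{\alpha\in\Delta}m_\alpha X_{-\alpha}.$$

Every simple root takes the value $2$ on $h$, and a difference of two simple roots is never a root. Hence $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. This is the usual principal triple.

The integers $m_\alpha$ are invariant under diagram automorphisms. Also $\sigma X_{\pm\alpha}=X_{\pm\sigma\alpha}$ and $\iota X_{\pm\alpha}=-X_{\pm\alpha^*}$. So $\sigma$ fixes $e+f$ and $\iota$ negates it. Take the classical Cayley element (compare [Kn, VI.7]) of this triple:

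$$u=\exp\Big(\frac{\pi i}{4}(e+f)\Big).$$

Since $\sigma$ is antilinear and $\iota$ is linear,

$$\sigma(u)=\iota(u)=u^{-1}.\tag{2}$$

In $\mathrm{SL}_2$, the element corresponding to $u^2$ is $\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)$, so $\operatorname{Ad}(u^2)h=-h$. As $h$ is regular and dominant, $u^2$ normalizes $T=Z_G(h)$ and represents $w_0$.

Put $(B',H)=u(B,T)u^{-1}$, and let $B^-\supset T$ be the Borel subgroup opposite to $B$. By (2),

$$\sigma(B',H)=u^{-1}(B,T)u=u(B^-,T)u^{-1}.$$

So $H$ is real, and $\sigma$ takes $B'$ to its opposite. By the Lemma, $H$ is fundamental. Finally, (1) and (2) give, for $t\in T$,

$$\iota(utu^{-1})=u^{-1}\,(u^2t^{-1}u^{-2})\,u=(utu^{-1})^{-1}.\qquad ∎$$

**Remark.** The involutions in (a) form one $G(\mathbb R)$-conjugacy class, so (b) identifies $\iota_{\mathcal P}$ with Adams's involution. We recall his argument [Ad, Lemmas 3.4 and 3.5].

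Fundamental tori are conjugate, being the centralizers of maximal compact tori. Two real automorphisms $C,C'$ inverting the same fundamental torus $H$ satisfy $C'=tC$ with $t\in H_{\rm ad}(\mathbb R)$. Since $-\sigma$ permutes the basis $\Delta$ of $X^*(H_{\rm ad})$, this group is a product of circles and copies of $\mathbb C^\times$, hence connected. So $t=j(x)^2$ for some $x\in H(\mathbb R)$, and $C'=j(x)\,C\,j(x)^{-1}$.

## 4. Proof of Theorem 2

The involution $\iota=\iota_{\mathcal P}$ was constructed over $F$ in §2. By (1) it inverts the group scheme $Z$. The $F$-morphism $x\mapsto x\,\iota(x)$ of $G$ is therefore invariant under translation by $Z$, and descends to an $F$-morphism

$$\nu:G_{\rm ad}\to G.$$

For $g\in G_{\rm ad}(F)$, write $g=j(x)$ over an algebraic closure. Then

$$(g\iota)^2=j\big(x\,\iota(x)\big)=j(\nu(g))\in jG(F).$$

Thus $[\iota g^{-1}]=[g\iota]$ in the group $\operatorname{Aut}(G)(F)/jG(F)$, and

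$$[\iota_{g\mathcal P}]=[g\iota g^{-1}]=[g]^2[\iota].\tag{3}$$

The group $G_{\rm ad}(F_s)$ acts simply transitively on pinnings, so $G_{\rm ad}(F)$ acts simply transitively on $F$-pinnings. By (3), the class $[\iota_{\mathcal P}]$ is independent of $\mathcal P$ exactly when every element of $A=G_{\rm ad}(F)/jG(F)$ has square $1$.

It remains to identify $A$. The group $G(F)$ is transitive on pairs $(B,T)$ defined over $F$ [Bo, 20.5 and 20.9], and the stabilizer of $(B,T)$ in $G_{\rm ad}$ is $T_{\rm ad}$. Hence $G_{\rm ad}(F)=jG(F)\cdot T_{\rm ad}(F)$. Using $j^{-1}(T_{\rm ad})=T$ and the exact sequence $1\to Z\to T\to T_{\rm ad}\to1$, we get

$$A\cong T_{\rm ad}(F)/jT(F)\cong\ker\big(H^1(F,Z)\to H^1(F,T)\big).\qquad ∎$$

Flat cohomology is necessary when $Z$ is not smooth. For $\mathrm{SL}_3$ over $F=\mathbb F_3((t))$ we have $Z(\bar F)=1$, but $A=F^\times/F^{\times3}$ is not killed by $2$.

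## 5. Reduction to tempered representations

Let $F$ be a local field and $G$ a pure inner form of a quasi-split group $G_0$. Fix an $F$-pinning of $G_0$ and a nontrivial additive character of $F$. These give Whittaker data for $G_0$ and its standard Levi subgroups. We use them to normalize the enhanced Langlands parameter $p(\pi)=(\varphi,\mu)$ of an irreducible representation $\pi$.

Let $d_G\in H^1(F,Z(G_0))$ be the coboundary of $\iota_-$. For a parameter $\varphi$, the universal cover of $\widehat G$ gives a coboundary map

$$\partial_G:Z_{\widehat G}(\varphi)\to H^1\big(W_F,\pi_1(\widehat G)\big),\qquad \pi_1(\widehat G)=X^*(Z(G_0)).$$

The Tate pairing defines a character $\eta_G(s)=\langle d_G,\partial_Gs\rangle$, denoted $\eta_{-1}$ in [Pr, §4]. Extend the pinned involution $c_{\widehat G}$ to ${}^LG$ by the identity on $W_F$, and put

$$D_G(\varphi,\mu)=\big(c_{\widehat G}\circ\varphi,\ (\mu\circ c_{\widehat G}^{-1})^\vee\otimes\eta_G\big).$$

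Conjecture 2 of [Pr] states that $p(\pi^\vee)=D_G\,p(\pi)$. It was formulated independently by Kaletha [Ka], and refines a conjecture of Adams and Vogan [AV].

Let $P\subset G$ be a parabolic $F$-subgroup with Levi factor $M$. After replacing the twisting cocycle by an equivalent one, $(P,M)$ is the twist of a standard pair $(P_0,M_0)$ by a cocycle with values in $M_0$. For an irreducible essentially tempered representation $\tau$ of $M(F)$ with strictly $P$-positive exponent, write $J(P,\tau)$ for the Langlands quotient.

As in [Pr, §§5–6], we assume a local Langlands correspondence with the following two properties.

- **(L1)** It respects equivalences of pure inner twists. An $F$-isomorphism of pinned quasi-split groups acts on enhanced parameters through the corresponding pinned isomorphism of $L$-groups.
- **(L2)** For standard $P$, the parameter of $\tau$ has the same centralizer in $\widehat M$ and in $\widehat G$. Moreover $p(J(P,\tau))=i_M\,p(\tau)$, where $i_M:{}^LM\to{}^LG$ is the inclusion.

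**Theorem 3** ([Pr, Proposition 3]). *Let $\pi=J(P,\tau)$. If $p(\tau^\vee)=D_M\,p(\tau)$, then $p(\pi^\vee)=D_G\,p(\pi)$.*

*Proof.* Let $w_M$ be the longest Weyl element of $M_0$, and put $w=w_0w_M$. Then $w$ takes $(P_0^-,M_0)$ to a standard pair $(P_0',M_0')$, and takes the simple roots of $M_0$ to those of $M_0'$.

The Tits lift $\dot w$ is determined by $w$ and the pinning. It satisfies $\operatorname{Ad}(\dot w)X_\alpha=X_{w\alpha}$ whenever $\alpha$ and $w\alpha$ are both simple [Sp, §9.3]. Since $w$ is Galois fixed, $\dot w$ lies in $G_0(F)$ and gives a pinned $F$-isomorphism $M_0\to M_0'$. This also shows that our Whittaker datum for $M_0$ is the one that [Pr, §5] defines by pulling back along $\dot w$. Let $\widehat w:{}^LM\to{}^LM'$ be the corresponding pinned isomorphism. It acts on $\widehat T$ by $w$.

By the Langlands classification [BW, IV.4 and XI.2], $\pi$ is the image of the intertwining operator $\operatorname{Ind}_P^G\tau\to\operatorname{Ind}_{P^-}^G\tau$. Dualizing gives $\pi^\vee=J(P^-,\tau^\vee)$. Conjugate this realization, together with the twisting cocycle, by $\dot w$. Then (L1), (L2) and the hypothesis give

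$$p(\pi^\vee)=i_{M'}\,\widehat w\,D_M\,p(\tau).\tag{4}$$

Both $\widehat w\circ c_{\widehat M}$ and $c_{\widehat G}|_{\widehat M}$ are pinned isomorphisms $\widehat M\to\widehat M'$ acting on $\widehat T$ by $t\mapsto w_0(t)^{-1}$. By (I) they are equal. Their extensions to $L$-groups are the identity on $W_F$, so

$$i_{M'}\circ\widehat w\circ c_{\widehat M}=c_{\widehat G}\circ i_M.\tag{5}$$

It remains to compare the characters $\eta$, as in [Pr, Remark 2]. The isomorphism $\widehat w$ takes $\eta_M$ to $\eta_{M'}$ by transport of structure. The map $T/Z(G_0)\to T/Z(M_0')$ takes $\iota_-$ to $\iota_-$, so $d_{M'}$ is the image of $d_G$ under $Z(G_0)\hookrightarrow Z(M_0')$. By functoriality of universal covers, $\partial_Gs$ is the image of $\partial_{M'}s$ under the dual map of character groups. Naturality of the Tate pairing now gives $\eta_{M'}(s)=\eta_G(s)$.

Together with (5), this turns the right side of (4) into $D_G\,i_M\,p(\tau)=D_G\,p(\pi)$. ∎

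Theorems 1 and 2 are unconditional. Theorem 3, like its original, assumes the stated properties of the correspondence. We do not claim to prove Conjectures 1 and 2 of [Pr].
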